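\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Price of Shape Constraints for Finite-Rank Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard prior for monotone or convex regression interpolates a Gaussian process (GP) on a grid and conditions the result on the constraint. We ask whether its posterior keeps the contraction rate of the parent GP when the truth lies on the boundary of the constraint set. The answer depends on the kernel and on the dimension. Let $k=1$ for monotonicity and $k=2$ for coordinatewise convexity. For a Mat\'ern parent of smoothness $\nu>2$, a flat piece in a curved truth changes the rate from that of smoothness $\nu$ to exactly that of smoothness $\max(\nu-k,2)$. For a squared-exponential parent with hyperpriors on bandwidth and resolution, the posterior in one dimension adapts to the rate $n^{-\alpha/(2\alpha+1)}$, up to logarithms, at every $\alpha$-smooth truth satisfying the constraint. In two or more dimensions this holds for $\alpha\le2$, but for large $\alpha$ it fails under every hyperprior, and the worst-case loss is $k-O(1/\alpha)$ derivatives. The failure comes from a counterexample to Jackson's theorem for multivariate monotone approximation. We also show that replacing conditioning by an envelope removes the loss in all dimensions.
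\end{abstract}

\section{Introduction}

Regression functions are often known in advance to be monotone or convex, and much work has gone into building such information into Gaussian process (GP) models; see \citet{swiler} for a survey. There are three main constructions. One can transform a GP so that the constraint holds automatically \citep{lenk}, project unconstrained draws onto the constraint set \citep{lin}, or condition the GP on the constraint \citep{riihimaki,wangberger}. \citet{maatouk} made conditioning practical. After piecewise linear interpolation on a grid, the constraint reduces to finitely many linear inequalities, and the coefficients have truncated normal prior and posterior distributions. This approach has been developed and applied by \citet{lopez}, \citet{zhou19} and \citet{ray}, among others.

Contraction rates are available for projection methods, which inherit them from an unconstrained posterior \citep{lin,chakraborty,wangghosal}. The theory of conditioned GPs has concerned other questions, such as the limit of the posterior mode under grid refinement \citep{bay} and the estimation of covariance parameters \citep{bachoc}. The work closest to our question is that of \citet{zhou24}. They showed that truncating a dependent normal vector shifts mass away from the boundary of the constraint set, and they documented the resulting bias where the true function is flat. To our knowledge it has remained open whether this effect changes the rate of contraction, and whether conditioned GPs are rate-optimal on the boundary of the constraint set.

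Without constraints, the interpolated prior is now well understood. \citet{kim} proved that it inherits the rate of its parent GP once the grid resolution $N$ is given a prior with enough mass on large values. Their idea is to control the complexity of the prior through the parent, and not through the number of coefficients. Interpolation contracts the supremum norm, so one sieve for the parent serves all resolutions. Recent work treats finite-rank priors for conditional densities \citep{kim26} and banded approximations \citep{kassi}, again without shape constraints.

We apply the idea of \citet{kim} to the conditioned prior. Their sieve survives conditioning, so the problem reduces to finding the prior mass of a small ball \emph{intersected with the constraint set}. This is routine for a truth in the interior of that set. On the boundary two obstacles appear. The random fluctuations of the parent must be kept from violating the constraint, and the truth must be approximated by smooth functions that satisfy it exactly.

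Our results show when each obstacle matters. Write $k=1$ for monotonicity and $k=2$ for coordinatewise convexity, and say that a posterior has \emph{order} $s$ if it contracts at rate $n^{-s/(2s+d)}$ up to logarithms.
\begin{enumerate}
\item For a Mat\'ern parent of smoothness $\nu>2$, fluctuations are the obstacle. At a smooth truth that is flat in one place and curved in another, the best order is exactly $\max(\nu-k,2)$, whereas the parent has order $\nu$ (Theorem~\ref{thm:matern}). Mass shifting therefore costs a power of $n$.
\item For a squared-exponential parent with hyperpriors, neither obstacle matters if $d=1$ or $\alpha\le2$. The posterior has order $\alpha$ at every $\alpha$-smooth truth in the constraint set, without knowledge of $\alpha$. In general it has order at least $\alpha-k$ (Theorem~\ref{thm:upper}).
\item For the same parent and $d\ge2$, approximation is the obstacle. For large $\alpha$ there is an $\alpha$-smooth truth in the constraint set at which no hyperprior gives an order above $\alpha-k+15k/(2\alpha-6)$ (Theorem~\ref{thm:lower}).
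\end{enumerate}

The last two results tie the problem to shape-preserving approximation. On an interval, monotone polynomials of degree $m$ approximate a monotone $C^\alpha$ function with error $O(m^{-\alpha})$ \citep{devoreb}, and the same is true for convexity; see \citet{kopotun}. We show that this is false on the square (Corollary~\ref{cor:jackson}). We are not aware of an earlier counterexample of this kind.

Section~\ref{sec:model} defines the prior and Section~\ref{sec:theory} gives its contraction rates. Section~\ref{sec:envelope} describes a constrained prior that loses nothing, and Section~\ref{sec:disc} lists what remains open. All proofs are in the appendices.

\section{Finite-rank Gaussian processes under shape constraints}\label{sec:model}

Let $\Omega=[0,1]^d$. The data $\cD_n$ are $n$ independent pairs $(X_i,Y_i)$, where $X_i$ is uniform on $\Omega$ and
\[
Y_i=f^*(X_i)+\xi_i,\qquad \xi_i\sim N(0,\sigma^2),
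\]
with $\xi_i$ independent of $X_i$ and $\sigma$ known. Fix $R>0$ and $k\in\{1,2\}$. The constraint set $\cC_k$ consists of the continuous functions on $\Omega$ with $\|f\|_\infty\le R$ that are, in each coordinate separately, nondecreasing ($k=1$) or convex ($k=2$). We assume throughout that $f^*\in\cC_k$. The bound $R$ makes the Hellinger distance equivalent to the norm $\|\cdot\|_2$ of $L^2(\Omega)$.

We write $C^\alpha$ for the H\"older space and $H^s$ for the $L^2$ Sobolev space. For an integer $M$ and an $M$ times continuously differentiable $u$, $\|u\|_{C^M}$ is the largest supremum norm of a partial derivative of order at most $M$.

\subsection{Conditioning an interpolated GP}

Let $\psi_j(x)=(1-|Nx-j|)^+$ for $0\le j\le N$, and define the multilinear interpolant
\[
\cI_Nu(x)=\sum_{\mathbf j\in\{0,\dots,N\}^d}u(\mathbf j/N)\prod_{i=1}^d\psi_{j_i}(x_i).
\]
Along a line parallel to an axis, $\cI_Nu$ is a convex combination of univariate interpolants. Hence $\cI_Nu\in\cC_k$ exactly when the nodal values lie in $[-R,R]$ and their $k$th differences along each axis are nonnegative. In particular $\cI_N\cC_k\subset\cC_k$.

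Draw the resolution $N$ and any covariance parameter from a hyperprior, then draw a centered parent GP $g$, and put $f_N=\cI_Ng$. Let $\Pi$ be the joint law. The prior we study is
\begin{equation}\label{eq:prior}
\Pi^c=\Pi(\,\cdot\mid f_N\in\cC_k).
\end{equation}
Hyperpriors do not depend on $n$. For both parents below, the nodal values have a positive density, so $\Pi(f_N\in\cC_k)$ is a positive constant.

\subsection{Parent processes and hyperpriors}\label{ssec:parents}

The \emph{Mat\'ern parent} has smoothness $\nu>2$ and fixed variance and range. Its reproducing kernel Hilbert space (RKHS) is $H^{\nu+d/2}(\Omega)$, with an equivalent norm \citep{vv11}. Our upper bound assumes that, for some $b>0$ and all large $m$,
\begin{equation}\label{eq:hypN}
\Pi(N=m)\ge\exp\{-b(\log m)^b\}.
\end{equation}
The \emph{squared-exponential parent} has covariance $\exp(-\kappa^2|x-x'|^2)$ with random $\kappa$. Our upper bounds assume that, for some $b>0$ and all large $r$ and $m$,
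\begin{equation}\label{eq:hyp}
\Pi(r\le\kappa\le2r,\ N=m)\ge\exp\{-br^d(\log r)^b-b(\log m)^b\},\qquad \Pi(\kappa>r)\le e^{-r^d/b}.
\end{equation}
For example, $\kappa^d$ may have a gamma distribution, and $N$ may be independent of it with $\Pi(N=m)\propto m^{-2}$.

One may prefer to truncate separately for each value of the hyperparameters and mix afterwards. This is \eqref{eq:prior} with the hyperprior reweighted by $1/\Pi(f_N\in\cC_k\mid\kappa,N)$. By Lemma~\ref{lem:normal}, our theorems cover that version for the Mat\'ern parent. They also cover it for the squared-exponential parent if $\kappa\ge1$ and $\Pi(\kappa>r)\le\exp\{-r^d(\log r)^q\}$ for some $q>d+1$ and all large $r$.

\section{Theoretical properties of the conditioned prior}\label{sec:theory}

\subsection{Posterior contraction rates}

Put $\rho_n(s)=n^{-s/(2s+d)}$. The posterior under a prior $P$ has \emph{order $s$ at $f^*$} if, for some $C>0$,
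\[
\bbE_{f^*}P\big(\|f-f^*\|_2>\rho_n(s)(\log n)^C\mid\cD_n\big)\to0 .
\]
The minimax rate over a ball of $C^\alpha$ is $\rho_n(\alpha)$. For $\alpha>k$ it is unchanged by the constraint, because $\cC_k$ then contains a small ball of $C^\alpha$.

The first lemma reduces both upper and lower bounds to prior mass. Part (a) is the standard contraction theorem. Part (b) iterates the lower-bound argument of \citet[Lemma~1]{castillo} over sample sizes, which is why it needs no assumption on the hyperprior. We write $\cN(\eps,\cF)$ for covering numbers in the supremum norm.

\begin{lemma}\label{lem:general}
Let $P$ be a prior on $\{\|f\|_\infty\le R\}$ that does not depend on $n$.
\begin{enumerate}
\item[(a)] The posterior has order $s$ at $f^*$ if there are a constant $C$ and sets $\cF_t$ such that, for all small $\eps$ and large $t$,
\begin{gather}
P(\|f-f^*\|_2\le\eps)\ge\exp\{-\eps^{-d/s}\log^C(1/\eps)\},\label{eq:mass}\\
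P(f\notin\cF_t)\le e^{-t},\qquad \log\cN(t^{-s/d},\cF_t)\le t(\log t)^C.\label{eq:sieve}
\end{gather}
\item[(b)] If the posterior has order $s$ at $f^*$ and $0<s'<s$, then $P(\|f-f^*\|_2\le\eps)\ge\exp(-\eps^{-d/s'})$ for all small $\eps$.
\end{enumerate}
\end{lemma}

The second lemma carries the sieve of \citet{kim} over to $\Pi^c$. It places no condition on the upper tail of $N$.

\begin{lemma}\label{lem:sieve}
The prior $\Pi^c$ satisfies \eqref{eq:sieve} for every $s\le\nu$ under the Mat\'ern parent, and for every $s>0$ under the squared-exponential parent with \eqref{eq:hyp}.
\end{lemma}

\subsection{Posterior contraction rate under a Mat\'ern parent}

At a truth in its RKHS, the Mat\'ern GP contracts at rate $\rho_n(\nu)$ \citep{vv11}. Conditioning on a correct constraint can make this rate slower.

\begin{theorem}[Exact order under a Mat\'ern parent]\label{thm:matern}
Let $\nu>2$, $\gamma=\max(\nu-k,2)$ and $f^*\in\cC_k\cap H^{\nu+d/2}(\Omega)$.
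\begin{enumerate}
\item[(a)] Under \eqref{eq:hypN}, the posterior under $\Pi^c$ has order $\gamma$ at $f^*$.
\item[(b)] Suppose that $f^*$ is constant on a nonempty open set and that $\partial_i^2f^*\not\equiv0$ for some $i$. Then, for every prior on $N$, the posterior has no order greater than $\gamma$ at $f^*$.
\end{enumerate}
\end{theorem}

Since $\gamma<\nu$, the loss is always polynomial. For a monotone curve and $\nu=7/2$, the rate changes from $n^{-7/16}$ to $n^{-5/12}$.

The proof uses the fact that a nonnegative derivative cannot cancel. If $f_N\in\cC_k$ is within $\eps$ of a constant on a cube, then its $k$th derivative has average size $O(\eps)$ on a smaller cube. The relevant small-ball probability is thus that of a process of smoothness $\nu-k$. The floor at $2$ appears because the prior on $N$ can select a coarse grid, on which only $O(N^d)$ inequalities have to hold.

\subsection{Posterior contraction rate under a squared-exponential parent}

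The small-ball exponent of the squared-exponential GP is logarithmic in the radius, so its fluctuations can be suppressed cheaply. What remains is a question of approximation.

\begin{theorem}[Adaptive contraction under a squared-exponential parent]\label{thm:upper}
Assume \eqref{eq:hyp}, and let $f^*\in\cC_k\cap C^\alpha$ with $\alpha>0$. The posterior under $\Pi^c$ has order $\alpha_-$ at $f^*$, where
\[
\alpha_-=\begin{cases}
\alpha,&\text{if $d=1$, or $\alpha\le2$, or $\alpha>2$ and $\min_{i,x}\partial_i^kf^*(x)>0$},\\
\max(\alpha-k,2),&\text{otherwise}.
\end{cases}
\]
\end{theorem}

In one dimension the theorem covers every truth in the constraint set, including those with flat pieces. The main step is to replace $(f^*)^{(k)}$, one short interval at a time, by a smooth nonnegative function with the same first two moments. This adapts the local corrections used by \citet{devorea} for monotone splines.

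The second line of $\alpha_-$ comes from a crude device: smooth $f^*$ and add a multiple of $\sum_ix_i^k$ to restore the constraint. The next theorem shows that this device is nearly the best possible when $d\ge2$ and $\alpha$ is large.

\begin{theorem}[Loss of smoothness in two or more dimensions]\label{thm:lower}
Let $d\ge2$. Let $\alpha>21/2$ if $k=1$ and $\alpha>13$ if $k=2$, and put
\[
\alpha_+=\alpha-k+\frac{15k}{2\alpha-6}<\alpha .
\]
There is an $f^*\in\cC_k\cap C^\alpha$ such that, for the squared-exponential parent and every hyperprior on $(\kappa,N)$, the posterior under $\Pi^c$ has no order greater than $\alpha_+$ at $f^*$.
\end{theorem}

The unconstrained prior has order $\alpha$ at this same truth \citep{kim}. Together, Theorems~\ref{thm:upper} and \ref{thm:lower} place the worst-case order over $\cC_k\cap C^\alpha$ in $[\alpha-k,\alpha_+]$. The length of this interval tends to zero as $\alpha\to\infty$.

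Here is the mechanism for $k=1$. We construct $f^*$ so that, on two very close horizontal lines, it increases on essentially disjoint alternating intervals. Because the lines are so close, a smooth approximant must reproduce the difference between the two restrictions very accurately. But two smooth nonnegative derivatives cannot hand over to each other abruptly. They overlap at each switch, and the overlap adds to the total increase along both lines. Monotonicity prevents the excess from being given back, so it accumulates over the switches. The same construction applies to polynomials.

\begin{corollary}\label{cor:jackson}
Let $f^*$ be as in Theorem~\ref{thm:lower} and let $\alpha'>\alpha_+$. For infinitely many $m$, every polynomial $p$ of degree at most $m$ with $\partial_1^kp\ge0$ on $\Omega$ satisfies $\|p-f^*\|_\infty\ge m^{-\alpha'}$.
\end{corollary}

\section{A constrained prior without loss of rate}\label{sec:envelope}

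The losses above are caused by conditioning, and a different use of the same grid avoids them. Given $u$, clip its nodal values to $[-R,R]$. Take the largest array below the clipped one whose $k$th differences along all axes are nonnegative, and let $\cT_Nu\in\cC_k$ be its multilinear interpolant. For $k=1$ this array is a running minimum. The construction is a supremum-norm variant of the projection of \citet{lin}, applied here to the prior.

\begin{proposition}\label{prop:envelope}
Let $g$ be the squared-exponential parent. Assume \eqref{eq:hyp} and $\bbE N^c<\infty$ for some $c>0$. For all $d\ge1$, $\alpha>0$ and $f^*\in\cC_k\cap C^\alpha$, the posterior under the prior $f=\cT_Ng$ has order $\alpha$ at $f^*$.
\end{proposition}

This prior gives up the truncated normal form of the posterior. In exchange, its draws may be exactly flat on a region, and the parent is never required to satisfy the constraint.

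\section{Discussion}\label{sec:disc}

Conditioning a finite-rank GP on a true shape constraint can slow posterior contraction by a power of $n$. For a Mat\'ern parent a flat piece is enough to cause this, and Theorem~\ref{thm:matern} gives the exact exponent. A squared-exponential parent with a random bandwidth removes the problem for curves, but not for very smooth surfaces. In each case the sieve of \citet{kim} handles the resolution, and the rate is decided by the prior mass inside the constraint set.

\textbf{Extensions and open problems.} Our results leave the following questions.

\textit{Intermediate smoothness.} For $d\ge2$ we do not know whether the squared-exponential prior has order $\alpha$ at all truths when $2<\alpha\le21/2$ ($k=1$) or $2<\alpha\le13$ ($k=2$). Above these thresholds we determine the worst-case order only up to $15k/(2\alpha-6)$.

\textit{Other tuning.} The Mat\'ern theorem keeps the variance and range fixed. Our lower bounds concern priors that do not depend on $n$, and they exclude a rate without asserting slow contraction at every sample size. Empirical Bayes choices are not covered.

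\textit{Joint convexity.} For $d\ge2$ we treat convexity in each coordinate, which interpolation preserves. Joint convexity is not preserved and would need a different basis.

\appendix

\bigskip
\noindent Appendix~\ref{app:aux} proves auxiliary results and the two lemmas of Section~\ref{sec:theory}. Appendices~\ref{app:matern}, \ref{app:upper} and \ref{app:lower} prove the three theorems. Constants $c$ and $C$, and those implied by $\lesssim$, may change between lines. They never depend on $n$, $N$, $\kappa$, $\eps$ or $h$. Table~\ref{tab:notation} lists the recurring symbols.

\begin{table}[h]
\centering\small
\caption{Notation used in the appendices.}\label{tab:notation}
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$\cC_k$, $\cI_N$, $\Pi^c$ & Constraint set, interpolation, conditioned prior & Section~\ref{sec:model}\\
$u_0$, $\widetilde F$ & $\sum_ix_i^k$, and an approximant with a margin & Lemma~\ref{lem:margin}\\
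$\cG_h$ & Functions that are smooth at scale $h$ & Appendix~\ref{app:upper}\\
$K,h,L,z,D$ & Parameters of the counterexample & \eqref{eq:params}\\
$Q$ & The cube $[1/8,7/8]^d$ & Appendix~\ref{app:lower}\\
\bottomrule
\end{tabular}
\end{table}

\section{Auxiliary results}\label{app:aux}

\subsection{Properties of the finite-rank prior}

\begin{lemma}\label{lem:interp}
Let $f_N$ be multilinear on each cell of the grid of resolution $N$.
\begin{enumerate}
\item[(a)] $\|\cI_Nu\|_\infty\le\|u\|_\infty$ and $\|\cI_Nu-u\|_\infty\lesssim\|u\|_{C^\alpha}N^{-(\alpha\wedge2)}$.
\item[(b)] On each cell, the mean of $f_N^2$ over the vertices is at most $C$ times its mean over the cell.
\item[(c)] If $f^*$ is twice continuously differentiable and $\partial_i^2f^*\not\equiv0$ for some $i$, then $\|f_N-f^*\|_2\ge cN^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\cI_Nu(x)$ is a convex combination of nearby nodal values that reproduces affine functions; see the proof of Lemma~3.2 in \citet{kim}. Part (b) is equivalence of norms on a finite-dimensional space, followed by scaling.

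For (c), choose a cube on which $|\partial_i^2f^*|\ge c$. On each cell inside it, $f_N$ is affine in $x_i$, so the mean of $(f_N-f^*)^2$ over the cell is at least $cN^{-4}$. This proves (c) for large $N$. For each of the remaining $N$, the function $f^*$ is at positive distance from the finite-dimensional range of $\cI_N$.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $u_0(x)=\sum_ix_i^k$ on $\Omega$. Suppose that $\partial_i^kF\ge0$ on $\Omega$ for all $i$ and that $\|F-f^*\|_\infty\le\eps$, with $\eps$ small. Put
\[
\widetilde F=\{1-(d+2)\eps/R\}F+\eps u_0 .
\]
If $\|u-\widetilde F\|_{C^k}\le\eps$, or if $|u-\widetilde F|\le\eps/(4N^k)$ at all grid points, then
\[
\cI_Nu\in\cC_k\qquad\text{and}\qquad\|\cI_Nu-\cI_Nf^*\|_\infty\lesssim\eps .
\]
\end{lemma}

\begin{proof}
We have $\|\widetilde F\|_\infty\le R-\eps$, $\partial_i^k\widetilde F\ge\eps$ and $\|\widetilde F-f^*\|_\infty\lesssim\eps$. The $k$th differences of $\widetilde F$ on the grid are therefore at least $\eps N^{-k}$. Under either hypothesis, those of $u-\widetilde F$ are at most $\eps N^{-k}$ in absolute value, and $|u-\widetilde F|\le\eps$ on the grid.
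\end{proof}

\begin{lemma}\label{lem:coset}
Let $(Z_x)$ be a Gaussian vector whose index set is partitioned into classes of equal size $p$. Suppose that the covariance matrix of each class is at least $\tau^2I$. Then the probability that the mean of all the $|Z_x|$ is at most $\eta$ is bounded by $2(C\eta/\tau)^p$, with $C$ absolute. The vector need not be centered.
\end{lemma}

\begin{proof}
On this event at least half of the classes have mean at most $2\eta$. For one class, the density is at most $(2\pi\tau^2)^{-p/2}$, and the relevant $\ell_1$ ball has volume $(4\eta p)^p/p!\le(4e\eta)^p$. Apply Markov's inequality to the fraction of such classes.
\end{proof}

\begin{lemma}\label{lem:se}
Let $g$ be the squared-exponential parent.
\begin{enumerate}
\item[(a)] For fixed $M$, all $r\ge1$, $\kappa\le r$ and $v>0$,
\[
\Pi(\|g\|_{C^M}>r^Mv\mid\kappa)\le Cr^de^{-cv^2}.
\]
\item[(b)] Let $\kappa\ge1$, and let $u\in L^2(\bbR^d)$ be real with Fourier transform supported in $\{|\xi|\le\kappa\}$. For all small $\eta$,
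\[
-\log\Pi(\|g-u\|_{C^2}\le\eta\mid\kappa)\lesssim\kappa^d\big\{\|u\|_{L^2(\bbR^d)}^2+\log^{d+1}(\kappa/\eta)\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $g(x)=g_1(\kappa x)$, where $g_1$ has bandwidth one. Cover $[0,r]^d$ by $\lceil r\rceil^d$ unit cubes and apply Fernique's theorem to the $C^M$ norm of $g_1$ on each.

(b) Lemma~4.6 of \citet{vv09} states that
\[
-\log\Pi(\|g\|_\infty\le\eta\mid\kappa)\lesssim\kappa^d\log^{d+1}(\kappa/\eta).
\]
By (a), $\|g\|_{C^4}\le C\kappa^5$ with probability at least $1/2$. Also $\|g\|_{C^2}^2\lesssim\|g\|_\infty\|g\|_{C^4}$. Applying the Gaussian correlation inequality \citep{royen} to the symmetric convex events $\{\|g\|_\infty\le c\eta^2\kappa^{-5}\}$ and $\{\|g\|_{C^4}\le C\kappa^5\}$ proves the case $u=0$.

The spectral density of $g$ is at least $c\kappa^{-d}$ on $\{|\xi|\le\kappa\}$, so the squared RKHS norm of $u$ is at most $C\kappa^d\|u\|_{L^2(\bbR^d)}^2$. By the Cameron--Martin formula, shifting a symmetric set by $u$ multiplies its probability by at least $\exp(-C\kappa^d\|u\|_{L^2(\bbR^d)}^2)$.
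\end{proof}

\begin{lemma}\label{lem:normal}
Uniformly in $N$, the Mat\'ern parent satisfies $\Pi(f_N\in\cC_k\mid N)\ge c$. For $\kappa\ge1$, the squared-exponential parent satisfies
\[
\Pi(f_N\in\cC_k\mid\kappa,N)\ge\exp\{-C\kappa^d\log^{d+1}(2\kappa)\}.
\]
\end{lemma}

\begin{proof}
The set $\cC_k$ contains a $C^2$ ball centered at a small multiple of $u_0$, and $g\in\cC_k$ implies $f_N\in\cC_k$ for all $N$. The center lies in the Mat\'ern RKHS, so the ball has positive probability under that parent.

Functions in $L^2(\bbR^d)$ with spectrum in the unit ball are dense in $C^2(\Omega)$. Indeed, a compactly supported distribution annihilating them has an entire Fourier transform that vanishes on a ball. Fix one such function in the interior of the $C^2$ ball and apply Lemma~\ref{lem:se}(b).
\end{proof}

Under the tail condition at the end of Section~\ref{ssec:parents}, the weight $1/\Pi(f_N\in\cC_k\mid\kappa,N)$ is therefore integrable. Since the weight is at least one, the reweighted hyperprior retains \eqref{eq:hypN} or \eqref{eq:hyp}, after enlarging $b$.

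\subsection{Proofs of Lemmas \ref{lem:general} and \ref{lem:sieve}}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
For regression functions bounded by $R$, the squared Hellinger distance, the Kullback--Leibler divergence and the second moment of the log likelihood ratio are all comparable to $\|f-f^*\|_2^2$.

(a) Let $\bar\eps_n=\rho_n(s)(\log n)^{C_1}$, with $C_1$ so large that \eqref{eq:mass} gives prior mass at least $\exp(-n\bar\eps_n^2)$ at radius $\bar\eps_n$. Take $t$ to be a large multiple of $n\bar\eps_n^2$ in \eqref{eq:sieve}. Then $t^{-s/d}\le\rho_n(s)$, and the entropy is at most $n\rho_n(s)^2$ times a power of $\log n$. These are the prior mass, remaining mass and entropy conditions of Theorem~8.9 in \citet{gv17}.

(b) Fix $s''\in(s',s)$. Put $\eps_n=\rho_n(s'')$ and $B_n=\{\|f-f^*\|_2\le\eps_n\}$. The posterior mass of $B_n$ tends to one, so $P(B_n)>0$ for large $n$. Let $\ell_n(f)$ be the likelihood ratio of $f$ to $f^*$. For large $n$, each of the following events has probability at least $3/4$:
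\[
P(B_{2n}\mid\cD_{2n})\ge\tfrac12,\qquad
\int_{B_{2n}}\ell_{2n}\,dP\le4P(B_{2n}),\qquad
\int\ell_{2n}\,dP\ge P(B_n)e^{-Cn\eps_n^2}.
\]
The second is Markov's inequality, and the third is Lemma~8.1 of \citet{ggv}. The three events intersect, so
\[
P(B_{2n})\ge\tfrac18P(B_n)e^{-Cn\eps_n^2}.
\]
Along $n=2^j$, the quantity $n\eps_n^2=\eps_n^{-d/s''}$ grows geometrically. Iterating gives $-\log P(B_{2^j})\lesssim\eps_{2^j}^{-d/s''}$. Consecutive radii have a constant ratio and $s'<s''$, so (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Put $\eps=t^{-s/d}/2$. We first find a set $G$ with
\begin{equation}\label{eq:G}
\Pi(g\notin G)\lesssim e^{-2t},\qquad\log\cN(\eps,G)\lesssim t(\log t)^{d+1}.
\end{equation}
For the Mat\'ern parent, the supremum-norm small-ball exponent is $O(\eps^{-d/\nu})=O(t)$ \citep[Lemma~3]{vv11}. Theorem~2.1 of \citet{vv08}, applied at the zero function, then gives \eqref{eq:G}.

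For the squared-exponential parent we use the construction in Section~5.1 of \citet{vv09}. For each $A>0$ and all large $r$, it provides a set $G$ with
\[
\sup_{\kappa\le r}\Pi(g\notin G\mid\kappa)\le e^{-r^d},\qquad\log\cN(r^{-A},G)\lesssim r^d(\log r)^{d+1}.
\]
Take $A>s$, let $r^d$ be a large multiple of $t$, and use the tail bound in \eqref{eq:hyp}.

Now intersect $G$ with $\{\|g\|_{C^1}\le t^2\}$. This preserves \eqref{eq:G}, by Fernique's theorem or Lemma~\ref{lem:se}(a). Following \citet{kim}, let $\cF_t=\bigcup_{N\ge1}\cI_NG$. By Lemma~\ref{lem:interp}(a), each $\cI_NG$ has covering number at most $\cN(\eps,G)$, and all the sets with $N\ge Ct^2/\eps$ lie within $\eps$ of $G$. Thus
\[
\cN(2\eps,\cF_t)\le(1+Ct^2/\eps)\,\cN(\eps,G).
\]
Finally, $\Pi^c(f_N\notin\cF_t)\le\Pi(g\notin G)/\Pi(f_N\in\cC_k)\le e^{-t}$ for large $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:matern}}\label{app:matern}

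Since $\nu>2$, both $f^*$ and the sample paths of $g$ are twice continuously differentiable.

\subsection{Technical lemma}

\begin{lemma}\label{lem:flat}
Suppose that $f^*$ is constant on an open cube $Q_0$, and fix $c_0>0$. For all small $\eps$ and all $N\ge c_0\eps^{-1/2}$,
\[
\Pi(f_N\in\cC_k,\ \|f_N-f^*\|_2\le\eps\mid N)\le2\exp(-c\eps^{-d/\gamma}).
\]
\end{lemma}

\begin{proof}
Let $A\ge1/c_0$ be a constant to be chosen. Since $\gamma\ge2$, there is a positive integer $m$ such that $w=m/N$ lies in $[A\eps^{1/\gamma},2A\eps^{1/\gamma}]$. Let $\Delta_w$ be the forward difference with step $w$ in the first coordinate. For grid points $x\in Q_0$ with $x+kw\mathbf e_1\in Q_0$, put $Z_x=\Delta_w^kg(x)$.

Fix a smooth $\omega\ge0$ with compact support in $Q_0$ and with $\omega\ge1$ on a smaller cube $Q_1$. On the event in the lemma all the $Z_x$ are nonnegative. Summation by parts and Lemma~\ref{lem:interp}(b) give
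\begin{equation}\label{eq:parts}
N^{-d}\sum_x\omega(x)Z_x=N^{-d}\sum_x(\Delta_{-w}^k\omega)(x)\{f_N(x)-f^*(x)\}\lesssim w^k\eps .
\end{equation}
Choose a block of $(3m\ell)^d$ grid points in $Q_1$, with $\ell=\lfloor c/w\rfloor$. It contains at least $cN^d$ points, so by \eqref{eq:parts} the mean of $|Z_x|$ over the block is at most $Cw^k\eps$. Split the block into $(3m)^d$ sublattices of spacing $3w$, each with $p=\ell^d$ points.

We claim that the covariance of $(Z_x)$ on one sublattice is at least $cw^{2\nu}I$. Given weights $\lambda_x$, let
\[
u=\sum_x\lambda_x\chi\{(\cdot-x)/w\},
\]
where $\chi$ is smooth, $\chi(0)=1$, and $\chi$ is supported in the ball of radius $1/2$. Then $\Delta_w^ku(x)=(-1)^k\lambda_x$. The supports are disjoint, so $\|u\|_{H^j}^2\lesssim w^{d-2j}\sum_x\lambda_x^2$ for integers $j\ge0$. Interpolation gives $\|u\|_{H^{\nu+d/2}}^2\lesssim w^{-2\nu}\sum_x\lambda_x^2$. The Cauchy--Schwarz inequality in the RKHS now yields
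\[
\mathrm{Var}\Big(\sum_x\lambda_xZ_x\Big)\gtrsim\frac{\{\sum_x\lambda_x\Delta_w^ku(x)\}^2}{\|u\|_{H^{\nu+d/2}}^2}\gtrsim w^{2\nu}\sum_x\lambda_x^2,
\]
which is the claim.

By Lemma~\ref{lem:coset}, the probability in the statement is at most $2(C\eps w^{k-\nu})^p$, where $C$ does not depend on $A$. Since $0<\nu-k\le\gamma$, we have $\eps w^{k-\nu}\le A^{k-\nu}$. Choose $A$ so that $CA^{k-\nu}\le1/2$, and note that $p\gtrsim\eps^{-d/\gamma}$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of part (a)]
By Lemmas~\ref{lem:general}(a) and \ref{lem:sieve}, it suffices to verify \eqref{eq:mass} with $s=\gamma$. Take $N=\lceil\eps^{-1/2}\rceil$, so that $\|\cI_Nf^*-f^*\|_\infty\lesssim\eps$. Apply Lemma~\ref{lem:margin} with $F=f^*$. The RKHS norm of $\widetilde F$ is bounded, so shifting a symmetric event by $\widetilde F$ changes its probability by at most a constant factor.

Suppose first that $\nu-k\ge2$. The unit ball of $H^{\nu+d/2}(\Omega)$ has metric entropy $O(\eps^{-d/(\nu+d/2-k)})$ in $C^k$ \citep[Section~3.3]{edmunds}. An entropy bound $O(\eps^{-a})$ with $a<2$ for the RKHS unit ball implies a small-ball exponent $O(\eps^{-2a/(2-a)})$ \citep[Theorem~1.2]{lilinde}. Hence
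\[
-\log\Pi(\|g\|_{C^k}\le\eps)\lesssim\eps^{-d/(\nu-k)} .
\]
If $\nu-k<2$, we use the second hypothesis of Lemma~\ref{lem:margin}. By the inequality of \citet{sidak}, the probability that $|g|\le\eps/(4N^k)$ at all grid points is at least $(c\eps N^{-k})^{(N+1)^d}$. This is at least $\exp\{-C\eps^{-d/2}\log(1/\eps)\}$.

In both cases,
\[
\Pi(f_N\in\cC_k,\ \|f_N-f^*\|_\infty\le C\eps\mid N)\ge\exp\{-C\eps^{-d/\gamma}\log(1/\eps)\}.
\]
Multiplying by \eqref{eq:hypN} gives \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of part (b)]
By Lemma~\ref{lem:interp}(c), the event $\|f_N-f^*\|_2\le\eps$ forces $N\ge c_0\eps^{-1/2}$. Lemma~\ref{lem:flat} then gives $\Pi^c(\|f_N-f^*\|_2\le\eps)\lesssim\exp(-c\eps^{-d/\gamma})$ for every prior on $N$. By Lemma~\ref{lem:general}(b), this excludes every order $s>\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We write $F\in\cG_h$ if $F$ is supported in $[-1,2]^d$ and, for every $m\ge0$, its partial derivatives of order $m$ are bounded by $C^{m+1}(m!)^2h^{-m}$. Here $C$ must not depend on $m$ or $h$. This property is preserved by finite sums and products. All bumps, cutoffs and kernels in this appendix are compactly supported and satisfy these derivative bounds with $h=1$ before rescaling; such Gevrey functions exist. Multiplying by a cutoff, we regard $u_0$ as an element of $\cG_1$.

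\subsection{Technical lemmas}

\begin{lemma}\label{lem:gevrey}
Fix $A>0$. If $F\in\cG_h$, $h$ is small and $\kappa\ge C_Ah^{-1}\log^2(1/h)$, then
\[
-\log\Pi(\|g-F\|_{C^2}\le h^A\mid\kappa)\lesssim\kappa^d(\log\kappa)^{d+1}.
\]
\end{lemma}

\begin{proof}
Integrating by parts $m\approx c|h\xi|^{1/2}$ times gives $|\widehat F(\xi)|\lesssim\exp(-c|h\xi|^{1/2})$. Let $u$ be obtained by restricting $\widehat F$ to $\{|\xi|\le\kappa\}$. Then $\|u\|_{L^2(\bbR^d)}\lesssim1$, and
\[
\|F-u\|_{C^2}\lesssim h^{-d-2}\exp\{-c(h\kappa)^{1/2}\}.
\]
This is at most $h^A/2$ if $C_A$ is large. Apply Lemma~\ref{lem:se}(b).
\end{proof}

\begin{lemma}\label{lem:shape}
Let $f^*\in\cC_k\cap C^\alpha$, and let $h=1/m$ for a large integer $m$. There is an $F\in\cG_h$ such that $\partial_i^kF\ge0$ on $\Omega$ for all $i$, and $\|F-f^*\|_\infty\lesssim h^{\alpha_-}$ on $\Omega$.
\end{lemma}

\begin{proof}
We give three constructions, which together cover the definition of $\alpha_-$.

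\medskip\noindent\textbf{Construction 1: error $h^{\alpha\wedge2}$.}
Extend the hat functions $\psi_0,\dots,\psi_m$ of resolution $m$ beyond $[0,1]$ by continuing their first and last affine pieces. Convolve them with an even probability density supported in $[-h/4,h/4]$, and call the results $b_0,\dots,b_m$. Within $h/4$ of an endpoint, $b_j=\psi_j$. Hence, on $[0,1]$, the $b_j$ are nonnegative, reproduce affine functions, and vanish farther than $2h$ from $jh$. Moreover $\sum_jv_jb_j$ is nondecreasing or convex whenever the sequence $(v_j)$ is.

Let $F$ be $\sum_{\mathbf j}f^*(\mathbf jh)\prod_ib_{j_i}(x_i)$, multiplied by a cutoff at scale $h$ that equals one on $\Omega$. It lies in $\cG_h$ and has the required shape. Its value at $x\in\Omega$ is a convex combination of nearby values of $f^*$ that reproduces affine functions. Taylor's theorem gives the error bound.

\medskip\noindent\textbf{Construction 2: $\alpha>2$.}
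Extend $f^*$ to a $C^\alpha$ function with compact support in $(-1,2)^d$. Convolve it at scale $h$ with a kernel of integral one whose moments of orders $1,\dots,\lceil\alpha\rceil$ vanish. The result lies in $\cG_h$. Its error is $O(h^\alpha)$ in the supremum norm and $O(h^{\alpha-k})$ in $C^k$. If $\min_{i,x}\partial_i^kf^*>0$, it has the required shape for small $h$. Otherwise add $Ch^{\alpha-k}u_0$.

\medskip\noindent\textbf{Construction 3: $d=1$ and $\alpha>2$.}
Put $v=(f^*)^{(k)}\ge0$. Let $\chi\ge0$ be an even bump supported in $[-1,1]$, whose integer translates sum to one and with $\chi\ge1/2$ on $[-1/2,1/2]$. For $0\le j\le m$, let $\chi_j=\chi(\cdot/h-j)$, and let $P_j$ be the Taylor polynomial of $v$ at $jh$ of degree $\lceil\alpha-k\rceil-1$. With $\delta=Ch^{\alpha-k}$, we have $|v-P_j|\le\delta$ on $[0,1]\cap\operatorname{supp}\chi_j$. Thus
\[
G_j^0=\chi_j(P_j+\delta)\quad\text{satisfies}\quad0\le G_j^0-\ch_jv\le2\delta\ \text{ on }[0,1].
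\]
For $j\le1$ and $j\ge m-1$, set $G_j=G_j^0$. For the other $j$ we construct $G_j\ge0$, supported within $2h$ of $jh$, such that
\begin{equation}\label{eq:moments}
|G_j-\chi_jv|\lesssim\delta,\qquad\int(G_j-\chi_jv)\,dx=\int x(G_j-\chi_jv)\,dx=0 .
\end{equation}
Let $A$ be a large constant.

Suppose that $|P_j|\le A\delta$ on $[jh-h,jh+h]$. Let $\mu_j\lesssim\delta h$ be the mass of $\chi_jv$ and let $\bar x_j$ be its barycenter. Then $G_j=\mu_jh^{-1}\chi\{(\cdot-\bar x_j)/h\}$ satisfies \eqref{eq:moments}. If $\mu_j=0$, take $G_j=0$.

Suppose instead that $|P_j|>A\delta$ somewhere on that interval. By equivalence of norms for polynomials of bounded degree, $|P_j|\ge c_1A\delta$ on an interval $J\subset[jh-h/2,jh+h/2]$ of length $c_1h$, where $c_1$ depends only on $\alpha$. Since $P_j\ge-\delta$, taking $A>1/c_1$ gives $G_j^0\ge c_1A\delta/2$ on $J$. Let $\chi_J$ be $\chi$ rescaled to $J$. There is a unique affine function $l_j$ for which
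\[
G_j=G_j^0-l_j\chi_J
\]
satisfies the two moment conditions. It obeys $|l_j|\le C_2\delta$ on $J$, with $C_2$ independent of $A$. Hence $G_j\ge0$ once $A\ge2C_2/c_1$, and \eqref{eq:moments} holds.

For $2\le j\le m-2$, condition \eqref{eq:moments} and $k\le2$ show that $G_j-\chi_jv$ has a $k$-fold primitive $E_j$ supported within $2h$ of $jh$. For the four remaining $j$, take the $k$-fold primitive on $[0,1]$ that vanishes near $1/2$. It is supported within $2h$ of an endpoint. In all cases $|E_j|\lesssim\delta h^k\lesssim h^\alpha$, and the supports have bounded overlap.

So $F=f^*+\sum_jE_j$ has error $O(h^\alpha)$, and $F^{(k)}=\sum_jG_j\ge0$ on $[0,1]$. Extend $F$ to $\bbR$ as a $k$-fold primitive of $\sum_jG_j$, and multiply by a fixed cutoff. Each $G_j$ is a sum of at most two bumps at scale $h$, multiplied by bounded polynomials of bounded degree. Therefore $F\in\cG_h$.
\end{proof}

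\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:general}(a) and \ref{lem:sieve}, it suffices to verify \eqref{eq:mass} with $s=\alpha_-$. Choose $h\asymp\eps^{1/\alpha_-}$ so that Lemma~\ref{lem:shape} gives $\|F-f^*\|_\infty\le\eps$. The function $\widetilde F$ of Lemma~\ref{lem:margin} lies in $\cG_h$. Put
\[
r=Ch^{-1}\log^2(1/h),\qquad N=\lceil\eps^{-1/(\alpha\wedge2)}\rceil .
\]
For $\kappa\in[r,2r]$, Lemma~\ref{lem:gevrey} gives
\[
\Pi(\|g-\widetilde F\|_{C^2}\le\eps\mid\kappa)\ge\exp\{-Cr^d(\log r)^{d+1}\}.
\]
On this event $f_N\in\cC_k$ and $\|f_N-f^*\|_\infty\lesssim\eps$, by Lemmas~\ref{lem:margin} and \ref{lem:interp}(a). Multiplying by the first bound in \eqref{eq:hyp} proves \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Pointwise suprema preserve monotonicity and convexity of sequences, and the constant $-R$ is an admissible minorant. So the largest admissible minorant exists and takes values in $[-R,R]$. Taking this minorant preserves order and commutes with adding constants, so it contracts the supremum norm. Clipping and interpolation are contractions too. Thus $\cT_N$ is a contraction, and $\cT_Nf^*=\cI_Nf^*$.

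The convolution in Construction~2 gives $F\in\cG_h$ with $\|F-f^*\|_\infty\lesssim h^\alpha$, for every $\alpha>0$. Lemma~\ref{lem:gevrey} and \eqref{eq:hyp} then yield \eqref{eq:mass} with $s=\alpha$, as in the previous proof. For \eqref{eq:sieve}, take $G$ from \eqref{eq:G} and let $\cF_t=\bigcup_{N\le e^{Ct}}\cT_NG$. The moment assumption gives $\Pi(N>e^{Ct})\lesssim e^{-2t}$ for large $C$, and the union adds only $Ct$ to the entropy. Apply Lemma~\ref{lem:general}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We construct $f^*$, show that no smooth function with $\partial_1^kF\ge0$ is close to it, and transfer this to the prior. Write $(t,y)=(x_1,x_2)$ and $Q=[1/8,7/8]^d$.

\subsection{Construction of the truth}

For a large integer $K$, put
\begin{equation}\label{eq:params}
h=K^{-(\alpha-3)/(5k)},\qquad L=Kh,\qquad z=h^kK^{-1/2},\qquad D=L^\alpha z^4=Kh^{\alpha-k}.
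\end{equation}
The last equality follows from $K^{\alpha-3}h^{5k}=1$. Since $\alpha>3+5k$, we have $L\to0$ as $K\to\infty$. In particular $K\le1/h$.

Fix a smooth even function $\varphi$ with $|x|\le\varphi(x)\le|x|+1/4$, and with $\varphi(x)=|x|$ for $|x|\ge1/4$. Define
\[
\beta(t)=\sin(\pi t/L),\qquad a(t)=K^{-1}\varphi\{K\beta(t)\},\qquad\theta(y)=z^{-1}\sin(y/L),
\]
and
\[
P(t,y)=\{\theta(y)^2-1\}^2+\tfrac12\beta(t)\{3\theta(y)-\theta(y)^3\}.
\]
Both $a$ and $|\beta|$ have period $L$. Let $\bar a$ be the mean of $a$ over a period, and put $t_i=(i+1/2)h$ for $i\in\bbZ$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(a)] $P(t,y)+a(t)\ge0$ for all $(t,y)$.
\item[(b)] There is a smooth function $u_K$ with $\partial_t^ku_K=D(P+a)$, whose $C^\alpha$ norm on $[0,1]^2$ is bounded uniformly in $K$.
\item[(c)] $K^{-1}\sum_{i=0}^{K-1}|\beta(t_i)|\ge\bar a+1/(6K^2)$.
\end{enumerate}
\end{lemma}

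\begin{proof}
(a) If $|\theta|\le2$, then $|3\theta-\theta^3|/2\le1$, and we use $a\ge|\beta|$. If $|\theta|>2$, then $|3\theta-\theta^3|/2\le(\theta^2-1)^2$, and we use $|\beta|\le1$.

(b) Write $s=\sin(y/L)$. Let $\beta^{[k]}$ be the periodic $k$-fold primitive of $\beta$ with mean zero, and let $a^{[k]}$ be the $k$-fold integral of $a$ from $0$. Take
\[
u_K=L^\alpha(s^2-z^2)^2\,\frac{t^k}{k!}+\frac12L^\alpha z(3z^2s-s^3)\beta^{[k]}(t)+Da^{[k]}(t).
\]
The derivatives of order $m$ of the first two terms are $O(L^{\alpha-m})$. For $m\ge1$, the $m$th derivative of $K\beta$ is $O(h^{-m})$, and all derivatives of $\varphi$ of positive order are bounded. Hence $|a^{(m)}|\lesssim K^{-1}h^{-m}$. The derivatives of the third term are therefore $O(h^{\alpha-m})$ for $m>k$, and $O(D)=O(1)$ for $m\le k$. Interpolating between orders $\lceil\alpha\rceil-1$ and $\lceil\alpha\rceil$ bounds the H\"older seminorm of each term.

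(c) The left side equals $1/\{K\sin(\pi/(2K))\}$. Since $x/\sin x\ge1+x^2/6$, it is at least $2/\pi+\pi/(12K^2)$. The mean of $|\beta|$ is $2/\pi$. The difference $a-|\beta|$ is at most $1/(4K)$, and it vanishes outside $\{|\beta|\le1/(4K)\}$. That set occupies a fraction at most $1/(4K)$ of each period. So $\bar a\le2/\pi+1/(16K^2)$. Finally, $\pi/12-1/16>1/6$.
\end{proof}

Choose smooth functions $\chi_r\ge0$, $r\ge1$, with disjoint supports in $(1/4,3/4)$, such that $\chi_r=1$ on an interval $J_r$ of length $w_r>0$. By Lemma~\ref{lem:block}(b), there are $c_r>0$ with $c_r\|\chi_r(y)u_K(t,y)\|_{C^\alpha}\le2^{-r}$ for all large $K$. Now take $K_r\to\infty$ so quickly that the corresponding parameters satisfy
\[
\min(c_r,w_r)\ge1/\log(1/h_r),\qquad L_r\le w_r/100 .
\]
Define
\begin{equation}\label{eq:truth}
f^*(x)=\frac R3\Big\{x_2+x_2^2+\sum_{r\ge1}c_r\chi_r(x_2)u_{K_r}(x_1,x_2)\Big\}.
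\end{equation}
The series has $C^\alpha$ norm at most one. Hence $f^*\in C^\alpha$, $\|f^*\|_\infty\le R$, $\partial_2f^*\ge0$ and $\partial_2^2f^*>0$. Lemma~\ref{lem:block}(a) gives $\partial_1^kf^*\ge0$, and $f^*$ does not depend on the other coordinates. Thus $f^*\in\cC_k$.

\subsection{Technical lemmas}

\begin{lemma}\label{lem:obstruction}
Let $M$ be a sufficiently large integer. For all large $r$, with $h=h_r$, every $F$ with $\partial_1^kF\ge0$ on $Q$ and $\|F\|_{C^M(Q)}\le h^{2\alpha-M}$ satisfies
\[
\|F-f^*\|_{L^2(Q)}\gtrsim h^{\alpha_+}\{\log(1/h)\}^{-3/2}.
\]
\end{lemma}

\begin{proof}
Averaging over $x_3,\dots,x_d$ reduces the claim to $d=2$. We drop the index $r$ from the parameters in \eqref{eq:params}. We construct a linear functional that is nearly nonnegative at $F$, is negative at $f^*$, and has a controlled norm on $L^2(Q)$.

\medskip\noindent\textbf{Step 1: the functional.}
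Let $\omega_0$ be a smooth probability density supported in $[1/4,1/2]$, and put $\omega=\omega_0*(L^{-1}1_{[0,L]})$. Then $\|\omega\|_{C^2}\lesssim1$ and
\begin{equation}\label{eq:period}
\sum_{m\in\bbZ}L\,\omega(t+mL)=1\quad\text{for all }t.
\end{equation}
Since $L=Kh$, the weights $h\omega(t_i)$ sum to $1/K$ over each residue class of $i$ modulo $K$.

Put $y_j=2\pi Lj$, and let $\cJ$ be the set of $j$ for which $y_j$ lies in the middle third of $J_r$. Then $|\cJ|\asymp w_r/L$. Put
\[
\zeta=L\arcsin z\lesssim h^{k+1}K^{1/2},\qquad\sigma_i=-\operatorname{sign}\beta(t_i).
\]
Because $\theta(y_j+\sigma_i\zeta)=\sigma_i$, we have
\begin{equation}\label{eq:nodes}
P(t_i,y_j+\sigma_i\zeta)=-|\beta(t_i)|.
\end{equation}
Define
\[
\Lambda(u)=\frac1{|\cJ|}\sum_{j\in\cJ}\sum_ih\,\omega(t_i)\,\partial_t^ku(t_i,y_j+\sigma_i\zeta).
\]
This is an average of values of $\partial_t^ku$, with nonnegative weights that sum to one.

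Let $\Phi$ be the convolution of the hat function $(1-|x|)^+$ with a smooth compactly supported function, chosen so that $\int\Phi=1$ and the moments of $\Phi$ of orders $1,\dots,M-1$ vanish. This is possible because the moment equations are triangular. Put $\Phi_h=h^{-1}\Phi(\cdot/h)$. Integer translates of the hat function reproduce affine functions, so
\begin{equation}\label{eq:strang}
\sum_ih\,\Phi_h(t_i-t)=1,\qquad\sum_ip(t_i)\Phi_h^{(k)}(t_i-t)=0\quad\text{for polynomials $p$ of degree less than $k$.}
\end{equation}
Let $S$ denote convolution with $\Phi_h(t)\Phi_h(y)$. For large $r$, $\Lambda(Su)$ depends only on the values of $u$ in $Q\cap\{y\in J_r\}$.

\medskip\noindent\textbf{Step 2: the value at $F$.}
We have $\Lambda(F)\ge0$. Taylor's theorem and the vanishing moments give
\begin{equation}\label{eq:atF}
\Lambda(SF)\ge\Lambda(F)-Ch^{M-k}\|F\|_{C^M(Q)}\ge-Ch^{2\alpha-k}.
\end{equation}

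\medskip\noindent\textbf{Step 3: the value at $f^*$.}
For $y\in J_r$ we have $\partial_t^kf^*=(R/3)c_rD(P+a)$. The derivatives of $P$ of order $M$ are $O(z^{-4}L^{-M})$, so $|SP-P|\lesssim z^{-4}K^{-M}$. For $M$ large this is $o(K^{-2})$, because $z^{-1}$ is a fixed power of $K$. By \eqref{eq:nodes}, the contribution of $P$ to the average is
\[
-K^{-1}\sum_{i=0}^{K-1}|\beta(t_i)|+o(K^{-2}).
\]
The contribution of $a$ is $\int a\,\omega_h\,dt$, where $\omega_h(t)=\sum_ih\,\omega(t_i)\Phi_h(t_i-t)$. Reindexing and using \eqref{eq:period} and \eqref{eq:strang},
\[
\sum_mL\,\omega_h(t+mL)=\sum_ih\,\Phi_h(t_i-t)\sum_mL\,\omega(t_i+mL)=1 .
\]
Since $a$ has period $L$, it follows that $\int a\,\omega_h\,dt=\bar a$. Lemma~\ref{lem:block}(c) now gives
\begin{equation}\label{eq:atf}
\Lambda(Sf^*)\le-c\,c_rDK^{-2}=-c\,c_rh^{\alpha-k}K^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 4: the norm of the functional.}
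We can write $\Lambda(Su)=\iint uW\,dt\,dy$, where
\[
W(t,y)=\frac1{|\cJ|}\sum_{j\in\cJ}\big\{W_0(t)\Phi_j^+(y)+W_1(t)\Phi_j^-(y)\big\}.
\]
Here $\Phi_j^\pm(y)=\frac12\{\Phi_h(y_j+\zeta-y)\pm\Phi_h(y_j-\zeta-y)\}$, and
\[
W_0(t)=\sum_ih\,\omega(t_i)\Phi_h^{(k)}(t_i-t),\qquad W_1(t)=\sum_ih\,\sigma_i\omega(t_i)\Phi_h^{(k)}(t_i-t).
\]
Each of these two sums has a bounded number of nonzero terms. By \eqref{eq:strang}, we may subtract from $\omega$ its Taylor polynomial of degree $k-1$ at $t$ in the formula for $W_0$. This gives $|W_0|\lesssim1$.

The signs $\sigma_i$ change only across the points of $L\bbZ$. Farther than $Ch$ from these points, $W_1=\pm W_0$. The remaining part of $[0,1]$ has measure $O(1/K)$, and there $|W_1|\lesssim h^{-k}$. Therefore $\|W_1\|_2\lesssim h^{-k}K^{-1/2}$. Also
\[
\|\Phi_j^+\|_2\lesssim h^{-1/2},\qquad\|\Phi_j^-\|_2\lesssim\zeta h^{-3/2}\lesssim h^{k-1/2}K^{1/2}.
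\]
So each term in braces has $L^2$ norm $O(h^{-1/2})$. These terms have disjoint supports, and hence
\begin{equation}\label{eq:Wnorm}
\|W\|_2\lesssim(h|\cJ|)^{-1/2}\lesssim(K/w_r)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
Since $K\le1/h$ and $c_r\ge1/\log(1/h)$, the error in \eqref{eq:atF} is negligible compared with \eqref{eq:atf}. Thus $\Lambda\{S(F-f^*)\}\gtrsim c_rh^{\alpha-k}K^{-1}$. By \eqref{eq:Wnorm} and the Cauchy--Schwarz inequality,
\[
\|F-f^*\|_{L^2(Q)}\gtrsim c_rw_r^{1/2}h^{\alpha-k}K^{-3/2}.
\]
By \eqref{eq:params}, $h^{\alpha-k}K^{-3/2}=h^{\alpha_+}$.
\end{proof}

The prior imposes the constraint on $f_N$, which is not smooth, and not on $g$, which is. The next lemma produces a function with both properties, uniformly in the resolution.

\begin{lemma}\label{lem:spline}
Fix $M$, and let $N$ be large. If $f_N=\cI_Ng\in\cC_k$, there is a function $F$ on $Q$ with
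\[
\partial_1^kF\ge0,\qquad\|F\|_{C^M(Q)}\le\|g\|_{C^M},\qquad\|F-f^*\|_{L^2(Q)}\le\|f_N-f^*\|_2+CN^{-2}.
\]
\end{lemma}

\begin{proof}
Let $B_m$ be the $m$-fold convolution of $1_{[-1/2,1/2]}$, and put $\Theta(x)=\prod_iNB_M(Nx_i)$. Define $F=f_N*\Theta$ on $Q$. Since $\Theta\ge0$, convolution preserves the shape constraint. Since $\Theta$ is an even probability density, $\|f^**\Theta-f^*\|_\infty\lesssim N^{-2}$ on $Q$, which gives the last inequality.

The hat function is $B_2$, so
\[
F(x)=\sum_{\mathbf j}g(\mathbf j/N)\prod_iB_{M+2}(Nx_i-j_i).
\]
Now use $B_m'=B_{m-1}(\cdot+1/2)-B_{m-1}(\cdot-1/2)$. It shows that each partial derivative of $F$ of order at most $M$ is a convex combination of difference quotients of $g$ of the same order. These are bounded by $\|g\|_{C^M}$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f^*$ be given by \eqref{eq:truth}, and suppose that the posterior has order $s>\alpha_+$. Choose $\alpha_+<\alpha_1<\alpha_2<s$. For $h=h_r$ with $r$ large, put
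\[
\eps=h^{\alpha_1},\qquad\kappa_*=\eps^{-1/\alpha_2}=h^{-\alpha_1/\alpha_2}.
\]
Let $E$ be the event that $f_N\in\cC_k$ and $\|f_N-f^*\|_2\le\eps$. We show that, for all $\kappa$ and $N$,
\begin{equation}\label{eq:goal}
\Pi(E\mid\kappa,N)\lesssim\exp(-c\kappa_*^d).
\end{equation}
By Lemma~\ref{lem:interp}(c), $E$ is empty unless $N\ge c\eps^{-1/2}$, so we assume this. Since $\alpha_2>2$, it implies $N\ge\kappa_*$.

\medskip\noindent\textbf{Case 1: $\kappa\le\kappa_*$.}
Since $\alpha_1<\alpha_2$, we can fix $M$ so large that Lemma~\ref{lem:obstruction} applies and $\kappa_*^{M+d/2}\le h^{2\alpha-M}$. Suppose that $E$ occurs and $\|g\|_{C^M}\le\kappa_*^{M+d/2}$. Lemma~\ref{lem:spline} then gives an $F$ that satisfies the hypotheses of Lemma~\ref{lem:obstruction} and has $\|F-f^*\|_{L^2(Q)}\lesssim h^{\alpha_1}$. This is impossible for large $r$, because $\alpha_1>\alpha_+$. So $E$ implies $\|g\|_{C^M}>\kappa_*^{M+d/2}$, and \eqref{eq:goal} follows from Lemma~\ref{lem:se}(a).

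\medskip\noindent\textbf{Case 2: $\kappa>\kappa_*$.}
Fix $A\ge1$ with $\sum_{\mathbf j\in\bbZ^d\setminus\{0\}}e^{-A^2|\mathbf j|^2}\le1/2$. Put $m=\lceil AN/\kappa_*\rceil$ and $\ell=\lfloor N/m\rfloor\asymp\kappa_*$. Split a block of $(m\ell)^d\gtrsim N^d$ grid points into $m^d$ sublattices of spacing $m/N$, each with $\ell^d$ points. By diagonal dominance, the covariance of $g$ on each sublattice is at least $I/2$.

On $E$, Lemma~\ref{lem:interp}(a) gives $\|f_N-\cI_Nf^*\|_2\lesssim\eps$. By Lemma~\ref{lem:interp}(b), the mean of $|g-f^*|$ over the block is then $O(\eps)$. Lemma~\ref{lem:coset} bounds the probability of this by $2(C\eps)^{\ell^d}$, which proves \eqref{eq:goal}.

\medskip
Integrating \eqref{eq:goal} against the hyperprior and dividing by $\Pi(f_N\in\cC_k)$ gives
\[
\Pi^c(\|f_N-f^*\|_2\le\eps)\lesssim\exp(-c\eps^{-d/\alpha_2})
\]
along a sequence $\eps\to0$. This contradicts Lemma~\ref{lem:general}(b) for any $s'\in(\alpha_2,s)$.
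\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jackson}]
Choose $\lambda<1$ with $\lambda\alpha'>\alpha_+$, and put $m=\lfloor h_r^{-\lambda}\rfloor$. We may assume that $\|p-f^*\|_\infty\le1$, so that $\|p\|_\infty\le R+1$. Bernstein's inequality, applied repeatedly on nested cubes, gives $\|p\|_{C^M(Q)}\lesssim m^M$. For $M$ large and then $r$ large, this is at most $h_r^{2\alpha-M}$. By Lemma~\ref{lem:obstruction},
\[
\|p-f^*\|_\infty\gtrsim h_r^{\alpha_+}\{\log(1/h_r)\}^{-3/2},
\]
and the right side is of larger order than $m^{-\alpha'}$ as $r\to\infty$.
\end{proof}

\end{document}
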